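\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}
\usepackage[lite]{amsrefs}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\begin{document}

\title[A short proof of the multiplicity bounds]{A short proof of the multiplicity bounds for rational and Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Park's theorem that a Du Bois singularity of dimension $d$ and embedding dimension $e$ has multiplicity at most $\binom{e}{d}$, and of the bound $\binom{e-1}{d-1}$ of Huneke and Watanabe for rational singularities. Both follow from the long exact cohomology sequences of a single untwisted Koszul complex.
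\end{abstract}

\maketitle

\section{Introduction}

Binomial bounds for multiplicities appear in Helmke's work \cite{Helmke97} on Fujita's conjecture. For a log canonical pair on a smooth $n$-fold, he bounded the multiplicity of a union of $d$-dimensional log canonical centers by $\binom{n}{d}$, and that of a minimal center of dimension $d>0$ by $\binom{n-1}{d-1}$. These subvarieties have Du Bois and rational singularities, respectively \cites{KK10,Kawamata98}, and this property alone turns out to force the bounds. Huneke and Watanabe \cite{HW15} proved this for rational singularities and raised the question for Du Bois singularities. It was answered by Shibata \cite{Shibata17} for normal Cohen--Macaulay varieties, and by Park \cite{Park25} in general. We give a simpler proof of the full result.

\begin{thm}[\cite{Park25}*{Theorem 1.1}]
\label{thm: main}
Suppose that a variety $X$ has dimension $d$ and embedding dimension $e$ at a point $x$. Then
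$$
\mult_xX\le\binom{e}{d}\quad\text{if $X$ has Du Bois singularities,}
$$
and
$$
\mult_xX\le\binom{e-1}{d-1}\quad\text{if $X$ has rational singularities.}
$$
\end{thm}

Park cuts $X$ down to a curve and compares two Koszul complexes of divisors on a resolution. He then identifies the resulting map with an inclusion of sheaves of rational functions, so that a lemma of Helmke on curves applies. Huneke and Watanabe work instead with a minimal reduction $J$ of the maximal ideal $\m$. They show that a monomial count gives the two bounds from the containments $\m^{d+1}\subset J$ and $\m^d\subset J$. For rational singularities, $\m^d\subset J$ is a case of the Brian\c{c}on--Skoda theorem of Lipman--Teissier \cite{LT81}. Both containments follow from the much more general theorems of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}*{Corollaries A and B}, and this is the shortest earlier route to Theorem \ref{thm: main} that we know. It starts with a vanishing statement in the derived category of a blow-up. To reach Du Bois singularities, one then builds a complex from the reduced blow-up square, proves that the ring splits off from it \cite{MMRS}*{Definition 3.15 and Proposition 3.16}, and adapts the argument to that complex.

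Our proof keeps the count of Huneke and Watanabe, and obtains the containments from the fact that an ideal annihilates the Koszul homology of its generators. This way of proving Brian\c{c}on--Skoda containments is due to Bhatt. It is recorded, for an invertible ideal and in the derived category, in a remark in \cite{MMRS}*{Section 2.3}; see also \cite{Bhatt12}*{Lemma 3.2}. For rational singularities, our argument is an elementary form of his.

The new point is that the ideal need not be invertible: it may vanish on whole components. We can therefore work directly on the reduced total transform of $X$ in an embedded resolution. By Schwede's criterion \cite{Schwede07}, this scheme plays the same role for a Du Bois singularity as a resolution does for a rational one. The Koszul complex acquires one more homology sheaf, which costs exactly one more power of $\m$. Thus the Du Bois case needs no additional argument. The blow-up square, the derived splitting, the twisted complexes and the reduction to curves all disappear. Beyond textbook facts, we quote only resolution of singularities and Schwede's criterion, which is equivalent to the description of Du Bois singularities that Park starts from.

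Varieties are reduced, separated and of finite type over $\C$; they need not be irreducible or equidimensional. If $d=0$, then $x$ is a smooth point and there is nothing to prove (with $\binom{-1}{-1}=1$), so we assume $d\ge1$.

\section{Preliminaries}

In this section, $(A,\m)$ is a Noetherian local ring with infinite residue field, of dimension $d\ge1$ and embedding dimension $e=\dim_{A/\m}\m/\m^2$. Its multiplicity is
$$
\mult A=\lim_{n\to\infty}\frac{d!}{n^d}\,\ell(A/\m^n),
$$
where $\ell$ denotes length. In the next two sections we take $A=\O_{X,x}$, so that $\mult A=\mult_xX$.

\subsection{Multiplicities and reductions}

By Noether normalization, the $d$-dimensional graded ring $\bigoplus_n\m^n/\m^{n+1}$ is finite over a polynomial subring generated by $d$ linear forms. Lift these forms to $f_1,\dots,f_d\in\m$, and fix the ideal
$$
J:=(f_1,\dots,f_d).
$$
The $f_j$ are linearly independent modulo $\m^2$. Finiteness gives $\m^{r+1}=J\m^r+\m^{r+2}$ for some $r$, so by Nakayama's lemma
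\begin{equation}
\label{eqn: reduction}
\m^{r+1}=J\m^r.
\end{equation}

The first lemma is the count from the proof of \cite{HW15}*{Theorem 3.1}.

\begin{lem}
\label{lem: count}
If $\m^{k+1}\subset J$, then $\mult A\le\binom{e-d+k}{k}$.
\end{lem}

\begin{proof}
The $A/J$-module $J^i/J^{i+1}$ is generated by the monomials of degree $i$ in $f_1,\dots,f_d$. Summing over $i<n$ gives
$$
\ell(A/\m^n)\le\ell(A/J^n)\le\binom{n+d-1}{d}\,\ell(A/J),
$$
and hence $\mult A\le\ell(A/J)$. The maximal ideal of $A/J$ has $e-d$ generators, and its $(k+1)$-st power is zero. So $\ell(A/J)$ is at most the number of monomials of degree at most $k$ in $e-d$ variables, which is $\binom{e-d+k}{k}$.
\end{proof}

In the second lemma, the ideal $\m\O_Y$ is allowed to be zero on some components of $Y$.

\begin{lem}
\label{lem: pullback}
If $Y$ is a reduced $A$-scheme and $\m\O_Y$ is locally principal, then $\m\O_Y=J\O_Y$.
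\end{lem}

\begin{proof}
For $y\in Y$, write $\m\O_{Y,y}=(t)$ and $J\O_{Y,y}=t\mathfrak b$ with $\mathfrak b$ an ideal of $\O_{Y,y}$. By \eqref{eqn: reduction}, we have $t^{r+1}=bt^{r+1}$ for some $b\in\mathfrak b$. If $b$ is a unit, then $t\mathfrak b=(t)$. Otherwise $1-b$ is a unit, so $t^{r+1}=0$. Since $Y$ is reduced, $t=0$ and both ideals are zero.
\end{proof}

\subsection{Koszul complexes on schemes without higher cohomology}

\begin{lem}
\label{lem: Koszul}
Let $Y$ be an $A$-scheme such that $\m\O_Y=J\O_Y$ and
\begin{equation}
\label{eqn: acyclic}
H^0(Y,\O_Y)=A,\qquad H^i(Y,\O_Y)=0\quad\text{for } i>0.
\end{equation}
Then $\m^{d+1}\subset J$. If moreover $f_1$ is a nonzerodivisor on $\O_Y$, then $\m^d\subset J$.
\end{lem}

\begin{proof}
Let $K_i=\wedge^i(\O_Y^{\oplus d})$ be the Koszul complex of $f_1,\dots,f_d$ on $Y$, with $\partial v_j=f_j$ for the standard basis $v_1,\dots,v_d$. Let $B_i\subset Z_i\subset K_i$ be its sheaves of boundaries and cycles. A local section $z$ of $Z_i$ satisfies $f_jz=\partial(v_j\wedge z)$. Since $\m\O_Y=J\O_Y$, it follows that
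\begin{equation}
\label{eqn: homotopy}
\m Z_i\subset B_i.
\end{equation}

Take cohomology of $0\to Z_{i+1}\to K_{i+1}\to B_i\to0$. For $i=0$, the module $H^0(B_0)=H^0(\m\O_Y)$ contains $\m$, and the image of $H^0(K_1)=A^{\oplus d}$ in it is $J$. For $i\ge1$, we have $H^i(K_{i+1})=0$. The connecting maps therefore give injections of $A$-modules
\begin{equation}
\label{eqn: injections}
\m/J\hookrightarrow H^1(Z_1),\qquad H^i(B_i)\hookrightarrow H^{i+1}(Z_{i+1})\quad\text{for } i\ge1.
\end{equation}

Let $i\ge 1$, and suppose that $\m^s$ annihilates $H^{i+1}(Z_{i+1})$. Then it annihilates $H^i(B_i)$ by \eqref{eqn: injections}. By \eqref{eqn: homotopy}, multiplication by any element of $\m$ on $H^i(Z_i)$ factors through $H^i(B_i)$. Hence $\m^{s+1}$ annihilates $H^i(Z_i)$.

If $Z_{k+1}=0$, then $k$ repetitions of this step show that $\m^k$ annihilates $H^1(Z_1)$. It then annihilates $\m/J$, which means that $\m^{k+1}\subset J$. We can always take $k=d$, because $K_{d+1}=0$. The map $\O_Y\cong K_d\to K_{d-1}$ has components $\pm f_j$, so if $f_1$ is a nonzerodivisor on $\O_Y$, then $Z_d=0$ and we can take $k=d-1$.
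\end{proof}

\section{Proof of Theorem \ref{thm: main} for rational singularities}

Since $X$ is normal, we may assume that it is irreducible. Choose a resolution $\mu:\wt X\to X$ that factors through the blow-up of $x$, and put $Y:=\wt X\times_X\Spec A$. The definition of rational singularities gives $\mu_*\O_{\wt X}=\O_X$ and $R^i\mu_*\O_{\wt X}=0$ for $i>0$. Taking stalks at $x$ yields \eqref{eqn: acyclic}.

The scheme $Y$ is integral and $\m\O_Y$ is invertible, so $\m\O_Y=J\O_Y$ by Lemma \ref{lem: pullback}. The nonzero element $f_1\in A=H^0(Y,\O_Y)$ is a nonzerodivisor on $\O_Y$. Lemma \ref{lem: Koszul} gives $\m^d\subset J$, and Lemma \ref{lem: count} with $k=d-1$ gives $\mult_xX\le\binom{e-1}{d-1}$. \qed

\section{Proof of Theorem \ref{thm: main} for Du Bois singularities}

We use the following standard characterization, which may also be taken as the definition.

\begin{thm}[Schwede \cite{Schwede07}*{Corollary 4.6}]
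\label{thm: Schwede}
Let $X$ be a closed subvariety of a smooth variety $W$. Let $\mu:\wt W\to W$ be a log resolution of $X$ in $W$ that is an isomorphism outside $X$, and let $G:=\mu^{-1}(X)_{\mathrm{red}}$. Then $X$ has Du Bois singularities if and only if the natural map $\O_X\to\mu_*\O_G$ is an isomorphism and $R^i\mu_*\O_G=0$ for $i>0$.
\end{thm}

After shrinking $X$, embed it as a proper closed subvariety of an affine space $W$. Choose $\mu$ as in Theorem \ref{thm: Schwede} by first blowing up $x\in W$ and then resolving the total transform of $X$. Put $Y:=G\times_X\Spec A$. Taking stalks at $x$ in Theorem \ref{thm: Schwede} yields \eqref{eqn: acyclic}.

The scheme $Y$ is reduced. The ideal of $x\in W$ becomes invertible on $\wt W$, so its image $\m\O_Y$ is locally principal, and $\m\O_Y=J\O_Y$ by Lemma \ref{lem: pullback}. Lemma \ref{lem: Koszul} gives $\m^{d+1}\subset J$, and Lemma \ref{lem: count} with $k=d$ gives $\mult_xX\le\binom{e}{d}$. \qed

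\medskip

Both proofs also apply to a non-closed point $x$, with $d=\dim\O_{X,x}$: choose $\mu$ so that the ideal of the closure of $x$ becomes invertible.

\section{Boundary examples}

Both bounds are attained; see \cite{HW15}*{Section 4} for rational singularities and \cite{Park25}*{Section 5} for Du Bois singularities. Park's example, for $1\le d<e$, is the union $X\subset\mathbb A^e$ of all coordinate subspaces of dimension $d$. These are log canonical centers of $(\mathbb A^e,\{x_1\cdots x_e=0\})$, so $X$ is Du Bois by \cite{KK10}. At the origin, $X$ has embedding dimension $e$ and multiplicity $\binom{e}{d}$.

Since $\binom{e}{d}>\binom{e-1}{d-1}$, Lemma \ref{lem: count} shows that $\m^d\not\subset J$ in this example. So the exponent $d+1$ in Lemma \ref{lem: Koszul} cannot be lowered. The extra power comes from the components of $G$ contracted to $x$: every $f_j$ vanishes on them, and they form the support of the top Koszul homology $Z_d$.

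\end{document}
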